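# A short proof of the Balseiro–Sansonetto theorem on horizontal gauge momenta

Claude

*Autonomous unpublished manuscript*

**Abstract.** Balseiro and Sansonetto gave conditions under which a symmetric nonholonomic system with one-dimensional shape space has a full set of invariant horizontal gauge momenta, obtained by solving an explicit linear ODE. We prove their theorem in under a page, directly from d'Alembert's principle and the chain rule. We also show that the existence statement, as originally worded, can fail when the shape space is a circle, and we determine exactly when it holds in that case.

## 1. The theorem

All objects are smooth. Let $Q$ carry a Riemannian metric $\langle\cdot,\cdot\rangle$, a Lagrangian $L=\frac12\langle\dot q,\dot q\rangle-U(q)$, and a constant-rank distribution $D$. Write $p=\partial L/\partial\dot q=\langle\dot q,\cdot\rangle$. A *motion* is a curve with $\dot q\in D$ that satisfies d'Alembert's principle: in local coordinates,

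$$
\dot p\cdot w=L_q\cdot w\qquad\text{for all } w\in D_q. \tag{1}
$$

As usual, every vector in $D$ is the initial velocity of a motion.

Let a Lie group $G$ act freely and properly on $Q$, preserving $L$ and $D$. "Invariant" always means $G$-invariant. Let $V$ be the distribution tangent to the orbits. We assume that $TQ=D+V$ and that the *shape space* $B=Q/G$ has dimension one. Treating components separately, we take $B$ connected, so it is an open interval or a circle. We identify functions on $B$ with invariant functions on $Q$.

Put

$$
S=D\cap V,\qquad k=\operatorname{rank}S,\qquad H=D\cap S^\perp .
$$

Then $D=H\oplus S$, and each fibre of $H$ projects isomorphically onto the tangent line to $B$. Fix a nowhere vanishing vector field $\bar X$ on $B$, and let $X$ be its unique lift to $H$. The field $X$ is invariant. For a function $f$ on $B$, write $f'=\bar Xf=Xf$.

A section $Z$ of $S$ defines a function on $D$,

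$$
J_Z=\langle\dot q,Z\rangle=p\cdot Z .
$$

It is called a *horizontal gauge momentum*, or just a *gauge momentum*, if it is constant along every motion. Since $J_Z$ determines $Z$, it is invariant exactly when $Z$ is.

The two hypotheses are that, for all invariant sections $Y,Z$ of $S$,

$$
\langle Y,[Y,Z]\rangle=0, \tag{H1}
$$

$$
\langle X,[X,Z]\rangle=0. \tag{H2}
$$

Given an invariant frame $Y_1,\dots,Y_k$ of $S$, define matrix-valued functions on $B$ by

$$
K_{lj}=\langle Y_l,Y_j\rangle,\qquad
N_{lj}=\langle Y_l,[Y_j,X]\rangle+\langle X,[Y_j,Y_l]\rangle,\qquad
R=K^{-1}N .
$$

**Theorem 1** (Balseiro–Sansonetto [1, Theorem 3.15]). *Assume* (H1) *and* (H2).

**(a)** *Let $Y_1,\dots,Y_k$ be any invariant frame of $S$. The invariant gauge momenta are exactly the functions $\sum_j f_jJ_{Y_j}$, where $f:B\to\mathbb R^k$ solves*

$$
f'=Rf. \tag{2}
$$

*Linearly independent solutions give gauge momenta whose differentials are independent at every point of $D$.*

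**(b)** *If $B$ is an interval, then $S$ has an invariant frame and* (2) *has $k$ linearly independent solutions. Hence there are $k$ functionally independent invariant gauge momenta.*

The existence of $k$ gauge momenta is asserted in [1] without distinguishing the interval from the circle. For a circle this is false in general. Section 4 gives a counterexample and a necessary and sufficient condition, so the original assertion is proved here in every case in which it is true. Section 5 checks that our formulation agrees with the Hamiltonian one in [1]. All statements about [1] refer to the arXiv version of January 2021.

## 2. Previous work and what is new

Gauge momenta were introduced by Bates, Graumann and MacDonnell [2] and developed by Fassò, Giacobbe and Sansonetto [3]. The general formulas for the evolution of a momentum are well known:

- the momentum equation of Bloch, Krishnaprasad, Marsden and Murray [4];
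- Hamel's equations in a moving frame, as in [5] and [6, §2];
- the nonholonomic Noether theorem, as in [6, Theorem 4.3], [7] and [8].

Zenkov [9] and Bloch, Marsden and Zenkov [5] obtained linear conservation laws by treating the momentum equation as parallel transport over shape space.

The only proof of Theorem 1 that I know of is the original one, which has four stages.

1. It chooses a vertical complement $W$ of $D$ and splits a principal connection accordingly. From the $W$-curvature and a coframe it builds a 2-form $\langle J,\sigma_{\mathfrak g_S}\rangle$ on the constraint manifold $\mathcal M\subset T^*Q$ [1, Definition 3.1].
2. It derives a momentum equation in terms of this form [1, Proposition 3.3].
3. It rewrites that equation using adapted frames and coframes on $Q$ and $\mathcal M$, and the defining equations of $\mathcal M$ [1, Lemma 3.13].
4. It separates the three parts of the resulting quadratic polynomial and solves (2).

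**The simplification.** At a given instant, we extend the velocity to an invariant vector field $v$ and differentiate the invariant function $L(q,v(q))$. Two displayed lines (Lemma 2) then replace stages 1–3. The last stage is in substance that of [1].

The identity in Lemma 2 is a frame-free form of the classical momentum equation, and I do not claim it as new. The point is that this derivation produces at once the brackets in (H1), (H2) and $R$. A proof based on [4]–[8] would first have to establish a general formula and then convert it into these brackets. Here we need no complement of $D$, connection, curvature, symplectic form, lifted vector field or equations of motion in a frame. The kinetic and potential energies are handled together.

**The statement.** Beyond the proof, Example 3 and Proposition 4 correct the theorem for circular shape spaces. On an interval, the assumption of [1] that $S$ is a trivial bundle is automatic.

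## 3. Proof

**Lemma 2.** *Let $Z$ be a section of $S$, and let $v$ be an invariant vector field on $Q$. At any instant at which a motion has $\dot q=v(q)$,*

$$
\frac{d}{dt}J_Z=\langle v,[v,Z]\rangle .
$$

*Proof.* Work in coordinates and write $\partial_v$ for the directional derivative along $v$, so that $[v,Z]=\partial_vZ-\partial_Zv$. Since $Z$ takes values in $D$, equation (1) gives

$$
\frac{d}{dt}(p\cdot Z)=L_q\cdot Z+p\cdot\partial_vZ .
$$

The function $q\mapsto L(q,v(q))$ is constant on orbits, and $Z$ is tangent to the orbits. Differentiating this function along $Z$ gives

$$
0=L_q\cdot Z+p\cdot\partial_Zv .
$$

At the given instant, $L_q$ and $p$ are evaluated at the same point $(q,v(q))$ in both lines. Subtract, and use $p=\langle v,\cdot\rangle$. ∎

*Proof of Theorem 1.* **(a)** The invariant sections of $S$ are the fields $Z=\sum_jf_jY_j$ with $f:B\to\mathbb R^k$. Fix a motion and an instant, and write the velocity at that instant as $aX+\sum_lb_lY_l$. Keeping $a\in\mathbb R$ and $b\in\mathbb R^k$ constant, put $Y=\sum_lb_lY_l$. Lemma 2, applied to the invariant field $v=aX+Y$, gives

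$$
\frac{d}{dt}J_Z=\langle Y,[Y,Z]\rangle+a^2\langle X,[X,Z]\rangle
+a\big(\langle Y,[X,Z]\rangle+\langle X,[Y,Z]\rangle\big).
$$

The first two terms vanish by (H1) and (H2). Since $Xf_j=f_j'$ and $Yf_j=0$,

$$
[X,Z]=\sum_j\big(f_j'Y_j-f_j[Y_j,X]\big),\qquad
[Y,Z]=-\sum_jf_j[Y_j,Y].
$$

Therefore

$$
\frac{d}{dt}J_Z=a\,b^{\mathsf T}(Kf'-Nf).
$$

The point $q$ and the coefficients $a,b$ are arbitrary. So $J_Z$ is conserved if and only if $f'=Rf$.

By uniqueness for linear ODEs, linearly independent solutions of (2) are independent at every point of $B$. The corresponding functions $J_Z$ therefore restrict to independent linear forms on every fibre $D_q$. Hence their differentials are independent everywhere.

**(b)** The invariant sections of $S$ are the sections of the vector bundle $S/G\to B$. A vector bundle over an interval is trivial, so an invariant frame exists. Since $\bar X$ never vanishes, (2) is a regular linear system on an interval, and it has a $k$-dimensional space of global solutions. Apply (a). ∎

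## 4. When the shape space is a circle

Theorem 1(b) applies over every open arc of $B$. However, the solutions of (2) need not be periodic. The proof in [1] passes over this point when it asserts that (2) has $k$ independent solutions on $Q/G$.

**Example 3.** Take a Chaplygin sleigh with anisotropic mass, of the type studied by Fedorov and García-Naranjo [10], and use only its translational symmetry. Thus $Q=S^1\times\mathbb R^2$ has coordinates $(\theta,x,y)$, and $G=\mathbb R^2$ acts by translations. Put

$$
X=\partial_\theta,\qquad
Y=\cos\theta\,\partial_x+\sin\theta\,\partial_y,\qquad
E=[X,Y]=-\sin\theta\,\partial_x+\cos\theta\,\partial_y .
$$

Write $\dot q=\dot\theta X+uY+wE$, and set

$$
L=\tfrac12\big(\dot\theta^2+u^2+uw+w^2\big),\qquad D=\operatorname{span}\{X,Y\}.
$$

All the hypotheses of [1, Theorem 3.15] hold:

- The metric is positive definite and $D$ is nonintegrable.
- The action is free and proper and preserves $L$ and $D$. Also $TQ=D+V$ and $B=S^1$.
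- The bundle $S=\operatorname{span}\{Y\}$ is trivial, with $k=1$. Since $X\perp V$, the field $X$ spans $H$.
- The invariant sections $f(\theta)Y$ commute with each other, which gives (H1).
- For every function $f$ on $Q$, the field $[X,fY]=(Xf)Y+fE$ is orthogonal to $X$, which gives (H2).

Here $K=1$ and $N=-\langle Y,E\rangle=-\frac12$. So (2) reads $f'=-f/2$, which has no nonzero periodic solution. By Theorem 1(a), **this system has no nonzero invariant gauge momentum**.

As a direct check, on $D$ the translational momentum is

$$
(p_x,p_y)=u(\cos\theta,\sin\theta)+\tfrac u2(-\sin\theta,\cos\theta).
$$

Equation (1) in the direction $Y$ then gives $\dot u=u\dot\theta/2$. The resulting conserved quantity $ue^{-\theta/2}$ is not single-valued on $D$.

The exact result on a circle follows from Theorem 1(a).

**Proposition 4.** *Assume* (H1) *and* (H2), *and let $B$ be a circle, parametrized as $\mathbb R/T\mathbb Z$ so that $\bar X=d/ds$.*

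1. *Suppose $S$ has an invariant frame, and let $F$ be the matrix solution on $\mathbb R$ of $F'=RF$, $F(0)=I$. The maximal number of functionally independent invariant gauge momenta is $\dim\ker(F(T)-I)$. It equals $k$ if and only if $F(T)=I$.*
2. *If $S$ has no invariant frame, this number is less than $k$.*

*Proof.* The solutions of (2) on $\mathbb R$ are $F(s)c$ with $c\in\mathbb R^k$. By uniqueness, such a solution is $T$-periodic exactly when $F(T)c=c$. Theorem 1(a) now gives the first claim.

For the second, suppose $J_{Z_1},\dots,J_{Z_k}$ are independent invariant gauge momenta. A nontrivial constant linear combination $Z$ of the $Z_i$ is not identically zero. Over each open arc, its coefficients in an invariant frame solve (2), so it vanishes there either everywhere or nowhere. Since $B$ is connected, $Z$ vanishes nowhere. Thus $Z_1,\dots,Z_k$ is an invariant frame. ∎

## 5. Agreement with the original formulation

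**Dynamics.** In [1] the phase space is the Legendre image $\mathcal M\subset T^*Q$ of $D$. Let $h$ be the Hamiltonian on $T^*Q$. In coordinates, the equation defining the nonholonomic vector field in [1] says that $\dot q\in D$ and

$$
(\dot q-h_p)\cdot\delta p-(\dot p+h_q)\cdot\delta q=0
$$

for all $(\delta q,\delta p)$ tangent to $\mathcal M$ with $\delta q\in D$.

Take $\delta q=0$ and $\delta p=\langle w,\cdot\rangle$ with $w\in D$. The vector $\dot q-h_p$ lies in $D$ and is orthogonal to $D$, so $\dot q=h_p$. Since $h_q=-L_q$, what remains is (1). Conversely, the Legendre image of a motion satisfies the displayed equation.

**Gauge momenta.** The bundle $\mathfrak g_S$ of [1] consists of the Lie algebra elements whose generator at $q$ lies in $S_q$. Because the action is free, $\xi\mapsto Z=\xi_Q$ identifies $\mathfrak g_S$ with $S$. The function $\mathbf i_{\xi_{\mathcal M}}\Theta_{\mathcal M}$ of [1] is $p\cdot Z=J_Z$.

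**Hypotheses.** Conditions $(\mathcal A1)$, $(\mathcal A3)$, $(\mathcal A4)$ and the $S$-orthogonality of $H$ are our standing assumptions. Condition $(\mathcal A2)$, the triviality of $\mathfrak g_S$, is not used. The projectable generator $X_0$ of $H$ is our $X$.

*Strong invariance on $S$* means that

$$
\langle Y_1,[Z,Y_2]\rangle=-\langle Y_2,[Z,Y_1]\rangle
$$

for all invariant sections $Y_1,Y_2,Z$ of $S$. This is equivalent to (H1) by polarization. The remaining hypothesis of [1] is (H2), required there for all sections $Z$ of $S$.

**Conclusions.** The matrix $R$ and the system (2) are exactly those of [1]. Part (ii) of the original theorem, the construction from solutions of (2), is contained in Theorem 1(a). Part (i), existence, is Theorem 1(b) on an interval and is corrected by Proposition 4 on a circle.
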